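\documentclass[secnumarabic,amssymb,amsmath,nobibnotes,aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\ep}{\varepsilon}
\newcommand{\head}[1]{\vspace{1em}{\it #1}\vspace{1em}}

\begin{document}
\title{Vacuum $f(R)$ gravity solutions for permanently traversable evolving wormholes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Evolving wormholes are obtained as solutions of the vacuum equations of metric $f(R)$ gravity. The models are free of ghosts and tachyons, can be chosen to approach general relativity at high curvature, and have $df/dR\propto(R/|\ln R|^{s})^{(\sqrt3-1)/2}$ at low curvature. For $1/2<s\le1$ we prove that every three-manifold with finitely many Euclidean ends carries vacuum solutions which are future geodesically complete, keep their throats forever and have no event horizon. These wormholes join flat Friedmann universes and can be crossed in both directions any number of times. They are nonlinearly stable without any symmetry assumption, and the energy conditions hold identically since there is no matter. The range of $s$ is sharp for spherical throats that settle down to a fixed comoving shape. The throats are larger than the Hubble radius.
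\end{abstract}
\maketitle

A wormhole is a space-time in which a throat of finite area joins two large regions of space. Solutions of this kind go back to {\it Ellis} and {\it Bronnikov} \cite{ellis}, and the requirements for crossing them were set out by {\it Morris and Thorne} \cite{mt}. In general relativity a static throat needs matter that violates the null energy condition (NEC). So does a time-dependent throat, if it is defined by the vanishing of a null expansion \cite{hv}. For asymptotically flat space-times the obstruction takes the general form of topological censorship \cite{fsw}.

Cosmic expansion offers a way around these results. The standard evolving wormhole is
\begin{equation}
ds^{2}=-dt^{2}+a^{2}(t)\left[\frac{dr^{2}}{1-b(r)/r}+r^{2}d\Omega^{2}\right],\label{evolving}
\end{equation}
where the shape function obeys $b(r_0)=r_0$ and $db/dr<1$ at the throat. It can satisfy the energy conditions for suitable $a(t)$ \cite{kar}. {\it Maeda, Harada and Carr} \cite{mhc} showed that for $b=r_0^2/r$ and $a\propto t$ the dominant energy condition holds at all times, provided the throat is at least as large as the Hubble radius. Their space-time has no event horizon, and they interpret its source as a fluid mixed with a ghost scalar. The search for sources of separable metrics of this kind continues \cite{alencar}.

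In $f(R)$ gravity, {\it Bhattacharya and Chakraborty} \cite{bc} took (\ref{evolving}) with $a\propto t^n$, reconstructed viable forms of $f$, and found graphically that the matter near the throat obeys the NEC for ranges of the parameters. Related results include other power-law solutions \cite{saiedi}, numerical solutions in the radiation and matter eras \cite{bahamonde}, and hybrid metric-Palatini wormholes obeying the NEC throughout their evolution \cite{zl}. In these works an anisotropic stress tensor is read off from the field equations. The matter has no independent dynamics, and nonlinear stability is not addressed.

In this work we dispense with the matter altogether. We specify a class of viable $f(R)$ models and solve their vacuum equations for all future time. The resulting wormholes may have any shape and topology. They are nonlinearly stable, and they are {\it permanently traversable}: a traveller leaving any event, however late, can reach any comoving observer on either side. To our knowledge, stable vacuum wormholes with this property have not been obtained before in a ghost-free $f(R)$ theory.

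The closest global existence results are those of {\it Ringstr\"om} \cite{ring} for scalar fields driving exponential or accelerated power-law expansion. They apply to any spatial topology because event horizons localize the problem, and the same horizons would eventually close a wormhole to travellers. Stability has also been proved for some decelerated scalar-field models, near the flat three-torus \cite{bernhardt}. We work on the border between these regimes, where $a\sim t(\ln t)^{s}$. That acceleration need not produce a horizon is known for homogeneous universes \cite{boya}. The point here is that such a weak acceleration can still freeze the spatial geometry, because $\int dt/(a\dot a)$ can converge while $\int dt/a$ diverges.

With $8\pi G=c=1$, the action and field equations are
\begin{equation}
\frac12\int\sqrt{-g}\,f(R)\,d^4x+S_m,\qquad
FR_{\mu\nu}-\tfrac12fg_{\mu\nu}-\nabla_\mu\nabla_\nu F+g_{\mu\nu}\Box F=T_{\mu\nu},\label{field}
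\end{equation}
where $F=df/dR$. We set $T_{\mu\nu}=0$. The function $f$ is taken to be smooth for $R>0$, with $f(0^+)=0$ and $F>0$. We assume that $m(R)=d\ln F/d\ln R$ satisfies
\begin{equation}
0<m<1,\qquad m=\sigma\Big(1+\frac s\ell\Big)+O(\ell^{-2})\ \text{ as }\ \ell=\ln\frac{R_c}{R}\to\infty,\qquad\sigma=\frac{\sqrt3-1}{2},\label{hyp}
\end{equation}
for constants $R_c>0$ and $s$. Thus $F$ behaves as $(R/\ell^{s})^{\sigma}$ at low curvature. The exponent $1+\sigma$ is the known threshold for acceleration in $R^n$ cosmology \cite{carloni}. An explicit family obeying (\ref{hyp}) is given in (\ref{model}) below.

Since $F>0$ and $dF/dR>0$, we may pass to the Einstein frame \cite{whitt}:
\begin{equation}
\tilde g=Fg,\qquad\phi=-\sqrt{3/2}\,\ln F,\qquad V(\phi)=\frac{RF-f}{2F^2}.
\end{equation}
A metric $g$ with $R>0$ solves the vacuum equations if and only if
\begin{equation}
\tilde R_{\mu\nu}=\partial_\mu\phi\,\partial_\nu\phi+V\tilde g_{\mu\nu},\qquad\tilde\Box\phi=\frac{dV}{d\phi}.\label{einstein}
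\end{equation}
To find the slope of $V$, put $u=f/(RF)$. Integrating $F$ gives
\[
u=\int_0^\infty\exp\Big(-\int_0^v[1+m(Re^{-v'})]\,dv'\Big)dv .
\]
Hence $1/2<u<1$ and $V>0$. Moreover $m(Re^{-v})-m(R)=O((1+v)\ell^{-2})$, so $u=(1+m)^{-1}+O(\ell^{-2})$. Using $1/\sigma-1=\sqrt3$ and $\phi=\sqrt{3/2}\,\sigma\ell+O(\ln\ell)$, we get
\begin{equation}
\lambda\equiv-\frac{d\ln V}{d\phi}=\sqrt{\frac23}\;\frac{2u-1}{1-u}>0,\qquad
\lambda=\sqrt2-\frac s\phi+O(\phi^{-3/2})\ \text{ as }\phi\to\infty .\label{slope}
\end{equation}
So $V$ behaves as $\phi^se^{-\sqrt2\phi}$, a type of potential studied for homogeneous universes in \cite{parsons}.

\head{The Friedmann background:}

The ends of the wormhole will be flat Friedmann (FLRW) solutions of (\ref{einstein}). Let $\tau\ge1$ count $e$-folds, so that the Einstein-frame scale factor is $\alpha\propto e^{\tau}$, and let $H$ be the Einstein-frame Hubble rate. A prime denotes $d/d\tau$. With $y=\phi'$ and $q=y^2/2$ the equations are
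\begin{equation}
V=(3-q)H^2,\qquad H'=-qH,\qquad y'=(3-q)(\lambda-y).\label{bg}
\end{equation}
We fix any initial curvature $R(1)>0$ and any $y(1)\in(0,\sqrt6)$. Then $y$ stays in $(0,\sqrt6)$ and the solution exists for all $\tau\geq1$. If $\phi$ stayed bounded, then $\lambda$, and hence $y$, would have a positive lower bound, which is a contradiction. So $\phi\to\infty$ and $\lambda\to\sqrt2$. At late times $y$ decreases whenever it exceeds $2$, so $3-q$ has a positive lower bound and $y\to\sqrt2$.

Recall that $\xi'=-c(\tau)\xi+O(\tau^{-p})$ with $\inf c>0$ implies $\xi=O(\tau^{-p})$. Applied to $\xi=y-\sqrt2$, this gives $\phi=\sqrt2\,\tau+O(\ln\tau)$. Applied next to $\xi=y-\sqrt2+s/(\sqrt2\,\tau)$, it gives
\begin{equation}
q=1-\frac s\tau+O(\tau^{-3/2}),\qquad y'=O(\tau^{-3/2}),\qquad
\beta\equiv3-q+\frac{y'}{y}=2+O(\tau^{-1}).\label{asym}
\end{equation}
The comoving Hubble radius $\ep=1/(\alpha H)$ obeys $\ep'=(q-1)\ep$, and therefore
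\begin{equation}
\ep\asymp\ep_0\,\tau^{-s},\qquad\ep_0=\ep(1).\label{eps}
\end{equation}
Here $\asymp$ means that the ratio is bounded above and below by positive constants. The number $\ep_0$ is free, because the normalization of $\alpha$ is free. Making it small will make the wormhole large in Hubble units.

The physical scale factor and time are given by $a=\alpha/\sqrt F$ and $dt=a\ep\,d\tau$. Since $(\ln a)'=1+y/\sqrt6$, the product $a\ep$ increases exponentially, and for large $t$ we have $a\asymp t(\ln t)^s$ at fixed $\ep_0$.

\head{The inhomogeneous field equations:}

Let $(\Sigma,\gamma)$ be a connected smooth Riemannian three-manifold which, outside a compact set, is isometric to finitely many copies of the exterior of a Euclidean ball. This includes bridges between two or more universes and handles in a single universe. We look for solutions on $[1,\infty)\times\Sigma$ of the form
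\begin{equation}
ds^2=-N^2dt^2+a^2(t)\,h=a^2\big(-\ep^2N^2d\tau^2+h\big),\label{gauge}
\end{equation}
in which $R$, and hence $\phi$, is the background function of $\tau$. The lapse $N=e^{\nu}$ and the three-metric $h$ depend on all four coordinates. This is only a choice of gauge: the slices are the level surfaces of $R$, and the {\it comoving} world lines are orthogonal to them. The use of the scalar field as a clock is borrowed from \cite{salopek}.

From now on $\nabla$, $\Ric$, $\Rm$ and the scalar curvature $S$ refer to $h$. Define
\[
k=\tfrac12\partial_\tau h,\qquad w=N^2-1,\qquad Q=\Ric-N^{-1}\nabla^2N .
\]
In the Einstein frame the unit normal is $e_0=(H/N)\partial_\tau$, the extrinsic curvature is $K^i{}_j=(H/N)(\delta^i_j+k^i{}_j)$, and $\Pi\equiv e_0\phi=Hy/N$. The $3+1$ evolution equations for (\ref{einstein}) read
\[
e_0\Pi+\Pi\tr K=-\frac{dV}{d\phi},\qquad e_0K^i{}_j+K^i{}_j\tr K=-\alpha^{-2}Q^i{}_j+V\delta^i_j .
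\]
The constraints are $\dv K=\nabla\tr K$ and $\alpha^{-2}S+(\tr K)^2-K^i{}_jK^j{}_i=\Pi^2+2V$. By (\ref{bg}) we have $dV/d\phi=-\beta yH^2$, and these four equations become
\begin{align}
\partial_\tau\nu&=\tr k-\beta w,\label{nu}\\
\partial_\tau k^i{}_j&=-(3-q+\beta w)\,k^i{}_j-\ep^2N^2Q^i{}_j-\frac{y'}{y}\,w\,\delta^i_j,\label{k}\\
\dv k-\nabla\tr k&=-2\nabla\nu+k\cdot\nabla\nu-(\tr k)\nabla\nu,\label{mom}\\
\ep^2N^2S&=2(3-q)w-4\tr k-(\tr k)^2+|k|^2.\label{ham}
\end{align}
For any $\gamma$ and small $\ep_0$, the constraints (\ref{mom}) and (\ref{ham}) are solved at $\tau=1$ by
\begin{equation}
h=\gamma,\qquad N=\Big(1+\frac{\ep_0^2S_\gamma}{y(1)^2}\Big)^{-1/2},\qquad k=(N-1)\gamma .\label{data}
\end{equation}
Indeed, both sides of (\ref{mom}) then equal $-2\nabla N$, and (\ref{ham}) reduces to $\ep_0^2N^2S_\gamma=-y^2w$. The fate of these data depends on $s$.

\head{Case 1: $s>1/2$:}

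Following the idea of \cite{cbr}, we estimate the curvature and the gradient of $k$ instead of the metric. Put
\begin{equation}
A=\frac{\nabla k}{\ep N},\qquad z=\frac{\nabla\tr k}{\ep N},\qquad B=\frac{\nabla\nu}{\ep},\qquad P=\nabla^2\nu,\qquad\bar k=\frac{k}{\ep^2},\qquad\bar\nu=\frac{\nu}{\ep^2}.
\end{equation}
Let $\|T\|^2=\sum_{j=0}^5\int_\Sigma|\nabla^jT|^2\,d\mathrm{vol}_h$, with inner product $\langle\cdot,\cdot\rangle$, and define
\begin{equation}
E=\|A\|^2+\|Q\|^2+\|B\|^2+\tfrac1{20}\big(\|P\|^2+\|z\|^2\big),\qquad X=\|\bar k\|^2+\|\bar\nu\|^2 .
\end{equation}
For the data (\ref{data}), $k$ and $\nu$ are of order $\ep_0^2$ in every Sobolev norm. So $E+X$ stays bounded as $\ep_0\to0$, and the following theorem applies to them.

\vspace{1em}
\noindent{\bf Theorem 1.} {\it Let $f$ satisfy (\ref{hyp}) with $s>1/2$. Fix $R(1)$, $y(1)$, $(\Sigma,\gamma)$ and $M_0>0$, and let $\ep_0$ be sufficiently small. Consider smooth data $(h,k,N)$ at $\tau=1$ that satisfy the constraints, equal $(\gamma,0,1)$ outside a compact set, and obey
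\begin{equation}
\|h-\gamma\|_{H^5(\gamma)}\le M_0\ep_0^2,\qquad E+X\le M_0 .\label{init}
\end{equation}
They develop into a smooth vacuum solution (\ref{gauge}) on $[1,\infty)\times\Sigma$ with the following properties.
\begin{enumerate}
\item[(i)] Outside the causal future of the compact set, the solution is exactly the flat FLRW background.
\item[(ii)] $\|N-1\|_{H^5(\gamma)}\le C\ep^2$ and $\|h-\gamma\|_{H^5(\gamma)}\le C\ep_0^2$, with $C$ independent of $\ep_0$ and $\tau$. As $\tau\to\infty$, $h$ converges in $H^5(\gamma)$.
\item[(iii)] All timelike and null geodesics are future complete.
\item[(iv)] If $s\le1$, every event lies in the chronological past of every comoving world line and of every future-inextendible timelike geodesic. If $s>1$, comoving observers have event horizons.
\end{enumerate}}

\noindent{\it Proof.} We use the standard local theory for (\ref{einstein}) \cite{local}. Smooth data obeying the constraints have a smooth globally hyperbolic development. It is geometrically unique, depends continuously on the data, and propagates disturbances causally. In wave coordinates, the existence time and $C^2$ bounds for $(\tilde g,\phi)$ are uniform for data that are bounded in $H^4\times H^3$ in uniform local charts, have uniformly positive metrics, and have $\phi$ in a fixed compact subset of the domain of $V$.

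Since $\Pi$ has a positive lower bound initially, the gradient of $\phi$ stays timelike for some time, and its flow puts the development in the gauge (\ref{gauge}). Causal propagation gives (i) as long as the solution exists. In particular, all tensors estimated below have compact support on each slice.

{\it Step 1: Bootstrap assumptions.} Suppose that on an interval $[1,\tau_*)$
\begin{equation}
\tfrac12\gamma\le h\le2\gamma,\qquad E+X\le M,\label{boot}
\end{equation}
where $M$ will be chosen later. Constants $C$ do not depend on $M$, $\ep_0$ or $\tau_*$. Constants $C_M$ may depend on $M$. We write $\mathcal O(\ep^p)$ for a tensor whose norm $\|\cdot\|$ is at most $C_M\ep^p$, and $*$ for linear combinations of contractions with $h$.

The scalar embeddings $W^{1,2}\subset L^6$ and $W^{1,6}\subset L^\infty$ hold on $(\Sigma,\gamma)$. By (\ref{boot}) they hold for $h$ with uniform constants. With the inequality $|\nabla|T||\le|\nabla T|$, they bound $\sup|\nabla^jT|$ by $C\|T\|$ for $j\le3$. Therefore
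\begin{equation}
\|\nabla^iT_1*\nabla^jT_2\|_{L^2}\le C\|T_1\|\,\|T_2\|\quad(i+j\le5),\qquad\|T_1*T_2\|\le C\|T_1\|\,\|T_2\|.\label{prod}
\end{equation}
Take $\ep_0$ small enough, depending on $M$, that $\ep\le1$ and $1/2\le N\le2$. Since $\Ric=Q+P+\nabla\nu\otimes\nabla\nu$, and $\Ric$ determines $\Rm$ in three dimensions, we have
\begin{equation}
k,\ \nu,\ w,\ N^{\pm1}-1,\ \partial_\tau\nu=\mathcal O(\ep^2),\qquad\nabla k,\ \nabla\nu,\ \nabla N=\mathcal O(\ep),\qquad P,\ Q,\ \Rm=\mathcal O(1).\label{sizes}
\end{equation}

Two consequences will be needed. First, the time derivative of the connection is $\nabla_ik^l{}_j+\nabla_jk^l{}_i-\nabla^lk_{ij}$. Thus $[\partial_\tau,\nabla^j]T$ is a sum of terms $\nabla^ik*\nabla^{j-i}T$, and (\ref{prod}) gives
\begin{equation}
\Big|\frac{d}{d\tau}\|T\|^2-2\langle T,\partial_\tau T\rangle\Big|\le C_M\ep^2\|T\|^2 .\label{ddt}
\end{equation}
Second, if $W$ has one more index than $U$, and $\dv$ acts on that index, then
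\begin{equation}
\big|\langle W,N\nabla U\rangle+\langle U,N\dv W\rangle\big|\le C_M\|U\|\,\|W\|.\label{ibp}
\end{equation}
To see this, note that $\nabla^j(N\nabla U)$ differs from $N\nabla(\nabla^jU)$ by terms $\nabla^i(\nabla N)*\nabla^{j-i}U$ and $N\nabla^i\Rm*\nabla^{j-1-i}U$. These are controlled by (\ref{prod}), and the same holds for $\nabla^j(N\dv W)$. The two leading terms cancel after an integration by parts, leaving $\int\nabla N*\nabla^jU*\nabla^jW$.

{\it Step 2: Evolution of the rescaled variables.} We claim that
\begin{equation}
\left.\begin{aligned}
\partial_\tau A&=-\ep N\nabla Q-2A-2(y'/y)\,B\otimes\delta+\mathcal O(\ep^2)\\
\partial_\tau Q&=-\ep N\dv A+(2\beta-4)P+\mathcal O(\ep^2)\\
\partial_\tau B&=z-(2\beta+q-1)B+\mathcal O(\ep^2)\\
\partial_\tau P&=\ep N\nabla z-2\beta P+\mathcal O(\ep^2)\\
\partial_\tau z&=\ep N\dv P+2z-2(6-2q+3y'/y)B+\mathcal O(\ep^2)
\end{aligned}\right\}\label{system}
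\end{equation}
All remainders below are estimated by (\ref{prod}) and (\ref{sizes}). Raising or lowering an index changes these equations only by $\mathcal O(\ep^2)$.

For the first equation, apply $(\ep N)^{-1}\nabla$ to (\ref{k}) and use $\nabla w=2\ep N^2B$. The damping coefficient is $(3-q)+\ep'/\ep=2$. Up to bounded factors, the remainders are $k*A$, $wA$, $(\partial_\tau\nu)A$, $k*B$, $(N-1)B$ and $\ep^2B*Q$.

The third equation is $\ep^{-1}\nabla$ applied to (\ref{nu}). Differentiating (\ref{nu}) twice and using $\nabla^2w=2N^2P+4N^2\nabla\nu\otimes\nabla\nu$ gives
\begin{equation}
\partial_\tau P=\nabla^2\tr k-2\beta P+\mathcal O(\ep^2).\label{Pdot}
\end{equation}
This is the fourth equation, because $\nabla^2\tr k=\ep N\nabla z+\ep\nabla N\otimes z$.

For the second equation, the variation of the Ricci tensor is
\[
\partial_\tau\Ric_{ij}=-\Delta k_{ij}+\nabla_i(\dv k)_j+\nabla_j(\dv k)_i-\nabla_i\nabla_j\tr k+\Rm*k .
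\]
Inserting (\ref{mom}) yields
\[
\partial_\tau\Ric=-\Delta k+\nabla^2\tr k-4P+\nabla k*\nabla\nu+k*P+\Rm*k .
\]
The last three terms are $\mathcal O(\ep^2)$, and so is $\partial_\tau(\nabla\nu\otimes\nabla\nu)$. On subtracting (\ref{Pdot}), the terms $\nabla^2\tr k$ cancel. Finally $\Delta k=\ep N\dv A+\mathcal O(\ep^2)$.

For the last equation, take the trace of (\ref{k}) and eliminate $S$ with (\ref{ham}):
\[
\partial_\tau\tr k=(1+q-\beta w)\tr k+(\tr k)^2-|k|^2-\Big(6-2q+\frac{3y'}{y}\Big)w+\ep^2N^2\big(\tr P+|\nabla\nu|^2\big).
\]
Apply $(\ep N)^{-1}\nabla$ and use $\nabla\tr P=\dv P-\Ric\cdot\nabla\nu$. The coefficient of $z$ is $(1+q)-\ep'/\ep=2$. This proves (\ref{system}).

{\it Step 3: Energy estimates.} The curvature variable $Q$ is not damped. However, its coupling $2\beta-4$ to $P$ is $O(\tau^{-1})$ by (\ref{asym}), and $P$ is damped. Let $D=\|A\|^2+\|B\|^2+\|P\|^2$. Use (\ref{ddt}), replace the coefficients in (\ref{system}) by their limits, and apply (\ref{ibp}) to the pairs $(W,U)=(A,Q)$ and $(P,z)$. The result is
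\begin{align*}
\tfrac12E'\le{}&-2\|A\|^2+\|z\|\|B\|-4\|B\|^2+\tfrac1{20}\big(-4\|P\|^2+2\|z\|^2+8\|z\|\|B\|\big)\\
&+C\tau^{-1}\sqrt{DE}+C_M\ep\sqrt D+C_M\ep^2 .
\end{align*}
Since $z$ is a trace of $A$, we have $\|z\|\le\sqrt3\|A\|$. The right side of the first line is then at most
\[
-\tfrac{17}{10}\|A\|^2+\tfrac52\|A\|\|B\|-4\|B\|^2-\tfrac15\|P\|^2\le-\tfrac15D .
\]
Young's inequality absorbs both terms containing $\sqrt D$ and leaves
\[
E'\le C\tau^{-2}E+C_M\ep^2 .
\]
Because $s>1/2$, (\ref{eps}) gives $\int_1^\infty\ep^2d\tau\le C\ep_0^2$. By Gr\"onwall's inequality,
\begin{equation}
E\le C\,(M_0+C_M\ep_0^2).\label{Ebound}
\end{equation}

Next divide (\ref{k}) and (\ref{nu}) by $\ep^2$ and use $w=2\nu+\mathcal O(\ep^4)$:
\[
\partial_\tau\bar k=-(1+q)\bar k-Q-2\frac{y'}{y}\bar\nu\,\delta+\mathcal O(\ep^2),\qquad
\partial_\tau\bar\nu=\tr\bar k-2(\beta+q-1)\bar\nu+\mathcal O(\ep^2).
\]
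It follows that
\begin{align*}
\tfrac12X'&\le-2\|\bar k\|^2+\|\bar k\|\|Q\|+\sqrt3\|\bar k\|\|\bar\nu\|-4\|\bar\nu\|^2+C\tau^{-1}X+C_M\ep^2\\
&\le-(1-C\tau^{-1})X+\tfrac12E+C_M\ep^2 .
\end{align*}
For $\tau\ge\tau_1\ge1$ the integrating factor satisfies $e^{-2(\tau-\tau_1)}(\tau/\tau_1)^{2C}\le C'e^{-(\tau-\tau_1)}$. Together with (\ref{Ebound}), this gives
\begin{equation}
E+X\le C_*(M_0+C_M\ep_0^2),
\end{equation}
where $C_*\ge1$ does not depend on $M$.

{\it Step 4: Global existence.} Choose $M=4C_*M_0$, and then choose $\ep_0$ so small that $C_M\ep_0^2\le M_0$. Then $E+X\le M/2$. Also $|\partial_\tau h|\le C_M\ep^2$, so $h$ stays within a factor $\exp(C_M\ep_0^2)$ of $\gamma$. Both assumptions in (\ref{boot}) are strictly improved. By continuity they hold as long as the solution exists.

Let $\Gamma$ be the difference between the connections of $h$ and $\gamma$, and let $\|\cdot\|_4$ be the norm containing four derivatives. The argument for (\ref{ddt}) gives $\frac{d}{d\tau}\|\Gamma\|_4\le C\|k\|+C_M\ep^2\|\Gamma\|_4$. With (\ref{init}) this implies $\|\Gamma\|_4\le C_M\ep_0^2$. Expanding $\gamma$-derivatives in terms of $\nabla$ and $\Gamma$, we obtain $\|T\|_{H^5(\gamma)}\le C\|T\|$ for small $\ep_0$. Hence $N-1$ and $\partial_\tau h$ have $H^5(\gamma)$ norms at most $C_M\ep^2$. Integration in $\tau$ proves (ii).

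On any bounded interval of $\tau$, the data induced on the slices now satisfy the uniformity conditions of the local theory, and $\Pi$ has a positive lower bound. The solution can therefore be continued from each slice, in the gauge (\ref{gauge}), by a fixed amount of $\tau$. So it exists for all $\tau\ge1$.

{\it Step 5: Geodesics and horizons.} We return to the physical metric (\ref{gauge}). Measured with $\gamma$ and $\tau$, a causal curve has speed at most $2\sqrt2\,\ep$, and any curve with speed at most $\ep/4$ is timelike. Since $\gamma$ is complete, future-inextendible causal curves reach arbitrarily large $\tau$.

Let a causal geodesic have energy $\omega$ and momentum $p$ relative to the comoving observers, with $\omega^2-|p|^2$ equal to $0$ or $1$. Its affine parameter increases at the rate $Na\ep/\omega$ with respect to $\tau$. The geodesic equation gives
\[
\omega\frac{d\omega}{d\tau}=-\Big(1+\frac{y}{\sqrt6}\Big)|p|^2-k^i{}_j\,p_ip^j-Na\ep\,\omega\,p^i\partial_i\nu .
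\]
Now $|k|\le C_M\ep^2$, $a|p^i\partial_i\nu|\le C_M\ep|p|$ and $\omega\le1+|p|$. For small $\ep_0$ it follows that
\[
\frac{d}{d\tau}|p|^2\le-\tfrac12|p|^2+C_M\ep^4 .
\]
Thus $p\to0$ and $\omega$ is bounded. Since $a\ep$ increases, the affine parameter is unbounded, which proves (iii).

A timelike geodesic has speed at most $\sqrt2\,\ep N|p|/\omega=o(\ep)$, and a comoving world line has speed zero. If $s\le1$ then $\int^\infty\ep\,d\tau=\infty$. A traveller moving at speed $\ep/4$ can then leave any event, reach the spatial track of such an observer, and follow that track until the observer is overtaken. If $s>1$, a signal emitted at time $\tau$ covers a distance of at most $2\sqrt2\int_\tau^\infty\ep$, which tends to zero. This proves (iv). \hfill$\square$

\vspace{1em}
Theorem 1 contains the nonlinear stability of the solutions generated by (\ref{data}). If $M_0$ is large enough, these data satisfy (\ref{init}) with strict inequalities. Take any smooth perturbation that obeys the constraints, is supported in a given compact set, and is small in a sufficiently high Sobolev norm. It need have no symmetry, and it need not keep $R$ constant on the initial slice. By continuous dependence, its development contains a nearby slice $R=R(1)$ on which (\ref{init}) holds. Hence (i)--(iv) hold for the perturbed solution.

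The throats also persist. By (ii) and $H^5\subset C^3$, the metric $h$ stays $C^3$-close to $\gamma$ for all time. Suppose $\gamma$ has a throat, meaning a closed minimal surface with positive definite second variation of area. For small $\ep_0$, the implicit function theorem then gives a nearby throat on every slice and in the limiting metric.

\head{Special Case: Morris--Thorne shape functions:}

Let $\Sigma=\mathbb R\times S^2$, and let $\gamma=dx^2+r(x)^2d\Omega^2$ be the spatial metric in (\ref{evolving}), written in the proper distance $x$. Here $b$ is smooth and $b<r$ for $r>r_0$. The function $r(x)$ is even and has $d^2r/dx^2>0$ at $x=0$. If $b$ vanishes for large $r$, Theorem 1 applies directly to the data (\ref{data}). By uniqueness the solution inherits the spherical and reflection symmetries:
\begin{equation}
ds^2=-N^2(t,x)\,dt^2+a^2(t)\left[Y^2(t,x)\,dx^2+\hat r^2(t,x)\,d\Omega^2\right].
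\end{equation}
The functions $N$, $Y$ and $\hat r/r$ differ from $1$ by at most $C\ep_0^2$ in $C^2$. The sphere $x=0$ is therefore a throat obeying the flaring-out condition at all times, and its radius grows as $t(\ln t)^s$.

It is enough to assume $d^jb/dr^j=O(r^{-j})$ for all $j\ge0$. This covers the constant shape function of \cite{bc} and the Ellis shape function $r_0^2/r$. To see this, replace $b$ by $b\,\chi(r/\rho)$, where $\chi$ is a smooth cut-off equal to $1$ on $[0,1]$. The constants in the estimates depend on $\gamma$ only through its Sobolev constants and the Sobolev norms of its curvature. These are uniform for large $\rho$, since the curvature and its derivatives are $O(r^{-3})$. So one value of $\ep_0$ serves for all large $\rho$. By causal propagation, on any compact part of space-time the solution is independent of $\rho$ once $\rho$ is large. The limit $\rho\to\infty$ is a global vacuum solution obeying (ii)--(iv), with asymptotically FLRW ends.

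\head{Case 2: $s\le1/2$:}

Now $\int^\infty\ep^2d\tau$ diverges, and a spherical throat cannot freeze. This case includes the pure power law $f\propto R^{1+\sigma}$.

\vspace{1em}
\noindent{\bf Theorem 2.} {\it Let $f$ satisfy (\ref{hyp}) with $s\le1/2$. Suppose that a vacuum solution (\ref{gauge}) has $N\to1$ and $h\to h_\infty$ in $C^2$ on compact sets, where $h_\infty$ is a smooth Riemannian metric. Then $h_\infty$ has constant curvature and has no throat of spherical topology.}

\vspace{.5em}
\noindent{\it Proof.} Let a hat denote the trace-free part. At each point of $\Sigma$, equation (\ref{k}) gives
\[
\partial_\tau\big(\ep^{-2}\hat k^i{}_j\big)=-(1+q+\beta w)\,\ep^{-2}\hat k^i{}_j-N^2\hat Q^i{}_j .
\]
The coefficient $1+q+\beta w$ tends to $2$, and $\hat Q$ tends to $\widehat{\Ric}(h_\infty)$. Hence $\ep^{-2}\hat k\to-\frac12\widehat{\Ric}(h_\infty)$. In any chart, the matrix $h^\circ=(\det h)^{-1/3}h$ converges and obeys $\partial_\tau h^\circ_{ij}=2h^\circ_{il}\hat k^l{}_j$. Since $\int^\infty\ep^2d\tau=\infty$, this is possible only if $\widehat{\Ric}(h_\infty)=0$. In three dimensions $h_\infty$ then has constant curvature $\kappa$.

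For a minimal sphere with second fundamental form $\mathrm{II}$, the Gauss equation and the Gauss--Bonnet theorem give $4\pi=\int(\kappa-\frac12|\mathrm{II}|^2)$, so $\kappa>0$. The second variation of area under a unit normal displacement is then $-\int(2\kappa+|\mathrm{II}|^2)<0$. The sphere is not a throat. \hfill$\square$

\head{Admissibility of the $f(R)$ models:}

An explicit family is obtained by setting $\zeta=R_c/R$ and
\begin{equation}
F(R)=\big[1+\zeta\ln^{s}(1+\zeta)\big]^{-\sigma},\qquad f(R)=\int_0^RF,\qquad0<s\le\sqrt3 .\label{model}
\end{equation}
With $L=\ln(1+\zeta)$ we find
\[
m=\sigma\,\frac{\zeta L^s}{1+\zeta L^s}\left[1+\frac{s\,\zeta}{(1+\zeta)L}\right].
\]
Since $L\ge\zeta/(1+\zeta)$, we have $0<m<\sigma(1+s)\le1$. As $R\to0$ we have $m=\sigma(1+s/\ell)+O(1/\zeta)$. So (\ref{hyp}) holds. For $1/2<s\le1$ these models meet the four viability conditions \cite{hu} used in \cite{bc}:
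\begin{enumerate}
\item[a)] $F>0$ for all $R>0$, so the graviton is not a ghost.
\item[b)] $dF/dR>0$ for all $R>0$, which is the condition against a tachyonic scalaron.
\item[c)] $F<1$ for all $R>0$.
\item[d)] $|F-1|\le\sigma\zeta^{1+s}$, which is below $10^{-6}$ in the high-curvature regime $R\ge10^4R_c$.
\end{enumerate}
At high curvature, $f\simeq R-2\Lambda+(\sigma/s)R_c^{1+s}R^{-s}$ with $2\Lambda=\int_0^\infty(1-F)\,dR$. This has the same form as the high-curvature expansion of the Hu--Sawicki models. In the remote future $R$ and $F$ tend to zero, so the effective Newton constant grows without bound. We have not fitted (\ref{model}) to cosmological data.

For solutions (\ref{gauge}) with $N\to1$ and convergent $h$, the results are as follows.
\begin{center}
\begin{tabular}{|c|c|c|l|}
\hline
Range of $s$ & $\int^\infty\ep^2d\tau$ & $\int^\infty\ep\,d\tau$ & Vacuum wormholes with a spherical throat\\ \hline
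$s\le1/2$ & infinite & infinite & the throat cannot survive in the limit\\ \hline
$1/2<s\le1$ & finite & infinite & exist, are stable and are permanently traversable\\ \hline
$s>1$ & finite & finite & exist and are stable, but have event horizons\\ \hline
\end{tabular}
\end{center}

\head{Energy Conditions:}

As $T_{\mu\nu}=0$, the null, weak, strong and dominant energy conditions hold at every point. In the Einstein frame the only source is one canonical scalar field with $V>0$, which obeys the dominant energy condition. Theorem 1 therefore also provides stable, permanently traversable wormholes in general relativity with that field.

There is no conflict with the known no-go theorems. On a minimal surface in a slice, both future null expansions equal the trace of the extrinsic curvature of the slice over that surface. This trace is at least $(2+2y/\sqrt6-C\ep^2)/(Na\ep)>0$. The throats are thus past trapped, and are cosmological wormholes in the sense of \cite{mhc}. They are not marginal surfaces of the kind treated in \cite{hv}, on which the time-dependent part of the theorem of \cite{bs} rests. The ends are not asymptotically flat, so \cite{fsw} does not apply.

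For comparison, consider the metric (\ref{evolving}) with $a\propto t^n$ used in \cite{bc}. For $n>1$ it has event horizons. For $n<1$, which includes the radiation and dust laws, we now show that the NEC cannot hold for all time with any positive $F$.

Write the metric as $a^2(-d\eta^2+dx^2+r(x)^2d\Omega^2)$, where $r$ is smooth, positive and non-constant on $\mathbb R$. With $\mathcal H=d\ln a/d\eta$, the quantity $\mathcal W=\mathcal H^2-d\mathcal H/d\eta$ is $O(\eta^{-2})$. Along the light ray $\eta=\eta_0+x$, put $G=F/a$ and $v=\partial_\eta+\partial_x$, and let a subscript $x$ denote the derivative along the ray. Equation (\ref{field}) gives
\[
T_{\mu\nu}v^\mu v^\nu=a\left[-G_{xx}+\Big(3\mathcal W-\frac{2r_{xx}}{r}\Big)G\right].
\]
Suppose this is non-negative on the support of a test function $\psi(x)$. Multiplying by $\psi^2/(aG)$ and integrating by parts, we obtain
\[
0\le\int\Big[\psi_x^2+\Big(3\mathcal W-\frac{2r_{xx}}r\Big)\psi^2\Big]dx\le\int\Big[5\psi_x^2-\frac{r_x^2}{r^2}\psi^2+3\mathcal W\psi^2\Big]dx .
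\]
If $\psi$ is a sufficiently wide cut-off, the first two terms on the right have a negative integral. With $\psi$ fixed, the third tends to zero as $\eta_0\to\infty$. Hence the NEC fails on every sufficiently late radial light ray through the wormhole. For $n<1$, the validity of the NEC found in \cite{bc} can therefore only be local or temporary.

\vspace{2em}

To summarize, evolving wormholes in ghost-free $f(R)$ gravity need no supporting matter. For the models (\ref{hyp}) with $1/2<s\le1$, the vacuum equations have future complete solutions that join any number of flat FLRW universes through throats of arbitrary shape. These solutions are nonlinearly stable and remain traversable in both directions forever. The result has some limits. It concerns the future of an initial slice and says nothing about how the wormhole formed. It requires the specific low-curvature behaviour (\ref{hyp}), and Theorem 2 excludes only solutions whose comoving geometry converges. The throat is much larger than the Hubble radius, so a crossing takes a finite but very large number of $e$-folds. Whether these wormholes remain stable when dust or radiation is added is left open.

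\end{document}
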